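\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\Delta}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}

\begin{document}

\title{Twisted Alexander Polynomials and Characteristic Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent Silver and Williams showed that three properties of a knot are equivalent: its infinite cyclic cover has uncountably many finite covers; some twisted Alexander polynomial with finite-image twisting is zero; some finite quotient of the knot group distinguishes the group of an incompressible Seifert surface from the commutator subgroup. We give a short proof that uses only textbook algebra. A single characteristic quotient of the commutator subgroup takes the place of symbolic dynamics. \end{abstract}

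\noindent {\it Keywords:} Knot group, twisted Alexander polynomial, finite cover, HNN extension\footnote{Mathematics Subject Classification: Primary 57K10; secondary 20E06, 20E07.}

\section{Introduction}

The commutator subgroup of a fibered knot group is the fundamental group of the fiber. One can therefore show that a knot is not fibered by showing that its commutator subgroup is too large, and finite groups offer several ways to measure its size. D.~Silver and S.~Williams proved that the three ways named in the abstract agree (Theorem 3.4 of \cite{swBLMS}, restated below as Theorem \ref{main}).

The main difficulty is to pass from finite quotients of the commutator subgroup, which need not extend over the knot group, to a finite quotient of the knot group itself. In \cite{swBLMS} this is done with representation shifts. Corollary 2.4(ii) of \cite{swJPAA} supplies a suitable periodic point of a shift of finite type, and Proposition 5.1 of \cite{swTAMS} extends it over the knot group after enlarging the target. The same results are used to pass from the commutator subgroup to the group of the Seifert surface complement.

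It is now known that the three properties hold exactly for nonfibered knots. S.~Friedl and S.~Vidussi \cite{fvJEMS} proved this for the vanishing of a twisted polynomial, and they deduced the statement about covers from \cite{swBLMS}. P.~Przytycki and D.~Wise \cite{pw} proved that the surface group is separable. These results give another way around the difficulty, but they rest on Wise's theory of special cube complexes.

The proof here needs neither theory. We intersect all subgroups of one index in the commutator subgroup. Modulo this intersection, the group of the surface complement becomes finite, and the knot group can be made to permute its elements. This permutation representation is the finite quotient that we need.

The contribution of this note is that argument, together with the use of Proposition \ref{base} in place of Proposition 3.2 of \cite{swBLMS}. Its ingredients are old. Isomorphic subgroups of a finite group become conjugate in the symmetric group of the regular representation; see P.~Hall \cite{hall}. A.~Lubotzky \cite{lub} mapped groups onto HNN extensions of finite groups, starting from a separability hypothesis (see also Section 3 of \cite{button}). Friedl and Vidussi used characteristic quotients of the groups of a surface and its complement for a related extension problem in \cite{fvAnn}. The other two implications follow known lines, and we prove them in full. One is the rank count in the proof of Theorem 4.2 of \cite{fvJAMS}. The other shortens the last step of \cite{swBLMS}; the homomorphism to $\Z[t^{\pm1}]$ that it uses appears also in Section 4 of \cite{ims}.

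Section 2 fixes conventions. The proof occupies Section 3, which ends with two by-products.

\section{Subgroups, covers and twisted homology}

Let $k\subset{\mathbb S}^3$ be a knot with group $\pi$. Let $\epsilon:\pi\to\Z$ be the abelianization and $\pi'$ its kernel, the fundamental group of the infinite cyclic cover $X_\infty$. Connected finite covers of $X_\infty$ correspond to conjugacy classes of finite-index subgroups of $\pi'$, and each such class is finite. Thus $X_\infty$ has uncountably many finite covers iff $\pi'$ has uncountably many subgroups of finite index.

Twisted Alexander polynomials are due to X.S.~Lin \cite{lin}. We use the homological definition, as in \cite{kl}. Let $R$ be a Noetherian UFD with fraction field $F$, and let $\gamma:\pi\to{\rm GL}(n,R)$ be a representation. Let $g\in\pi$ act on $R[t^{\pm1}]^n$ by $t^{\epsilon(g)}\gamma(g)$. Then $\D_{k,\gamma}$ is the order, or $0$th characteristic polynomial, of the finitely generated $R[t^{\pm1}]$-module $H_1(\pi;R[t^{\pm1}]^n)$. It vanishes iff the module has positive rank. Consequently,
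\begin{equation}\label{zero}
\D_{k,\gamma}=0\iff H_1(\pi;F(t)^n)\ne0\iff \dim_F H_1(\pi';F^n)=\infty.
\end{equation}
The last equivalence holds because Shapiro's Lemma identifies $H_1(\pi';F^n)$ with $H_1(\pi;F[t^{\pm1}]^n)$, a finitely generated module over the PID $F[t^{\pm1}]$.

A homomorphism from $\pi$ to a finite group gives a finite-image representation over $\Z$, by permutation matrices, through the regular representation. We allow finite-image representations over any $R$, although the proof will show that these regular ones suffice.

Besides Shapiro's Lemma, we use the Mayer--Vietoris sequence of an HNN extension and the five-term sequence of a group extension. All three can be found in Chapters III and VII of \cite{brown}.

\section{Finite quotients and vanishing polynomials}

\begin{definition}[\cite{swBLMS}]\label{wss} The knot group $\pi$ is {\it weakly subgroup separable} if $\gamma(\pi_1S)\ne\gamma(\pi')$ for some incompressible Seifert surface $S$ and some homomorphism $\gamma$ from $\pi$ to a finite group. \end{definition}

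Let $S$ be any incompressible Seifert surface for $k$. Write $U=\pi_1S$, and let $B$ be the fundamental group of the knot exterior cut open along $S$. The two sides of $S$ give an inclusion $U\subset B$ and an embedding $\phi:U\to B$, and $\pi$ is the HNN extension
\begin{equation}\label{hnn}
\pi=\langle B,x\mid x^{-1}ux=\phi(u)\ (u\in U)\rangle.
\end{equation}
The base $B$ is finitely generated, and the subgroups $x^{-j}Bx^j$, $j\in\Z$, generate $\pi'$.

\begin{prop}\label{base} Let $f$ be a homomorphism from $\pi$ to any group, with $f(B)$ finite. If $f(U)\ne f(\pi')$, then $f(U)\ne f(B)$. \end{prop}

\begin{proof} Suppose that $f(U)=f(B)$. Then $f(x)^{-1}f(B)f(x)=f(\phi(U))\subset f(B)$. Since $f(B)$ is finite, $f(x)$ normalizes it. Hence $f(\pi')=f(B)=f(U)$. \end{proof}

\begin{theorem}[Silver--Williams]\label{main} For a knot $k\subset{\mathbb S}^3$, the following conditions are equivalent.
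\begin{enumerate}
\item[(1)] $X_\infty$ has uncountably many finite covers;
\item[(2)] $\D_{k,\gamma}=0$ for some finite-image representation $\gamma$ of $\pi$;
\item[(3)] $\pi$ is weakly subgroup separable.
\end{enumerate}
\end{theorem}

\begin{proof} $(1)\implies(3)$. Choose $m$ such that $\pi'$ has infinitely many subgroups of index $m$, and let $K$ be the intersection of all of them. Then $K$ is characteristic in $\pi'$, hence normal in $\pi$. Denote images in $\pi/K$ by bars.

The group $\overline{\pi'}$ is infinite, since it has infinitely many subgroups. On the other hand, $\overline B$ is finite. Indeed, each subgroup of index $m$ in $\pi'$ meets $B$ in a subgroup of index at most $m$ in $B$, and a finitely generated group has only finitely many such subgroups. Thus $\overline U\ne\overline{\pi'}$, and Proposition \ref{base} gives $\overline U\ne\overline B$.

The group $\overline U$ acts on the finite set $\overline B$ in two ways: $\bar u$ can act as left multiplication by $\bar u$, or as left multiplication by $\bar x^{-1}\bar u\bar x=\overline{\phi(u)}$. Both actions are free, with $[\overline B:\overline U]$ orbits, so they are isomorphic. That is, some permutation $\tau$ of $\overline B$ satisfies
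$$\tau\bigl(\overline{\phi(u)}\,b\bigr)=\bar u\,\tau(b)\qquad(u\in U,\ b\in\overline B).$$
Let $B$ act on $\overline B$ by left multiplication, and let $x$ act by $\tau$. The relations in (\ref{hnn}) hold, so we obtain a homomorphism $\gamma:\pi\to{\rm Sym}(\overline B)$. The group $\gamma(\pi')$ contains $\gamma(B)$ and is therefore transitive. The group $\gamma(U)$ is not, since $\overline U\ne\overline B$. Hence $\gamma(U)\ne\gamma(\pi')$.

\medskip

$(3)\implies(2)$. Take $S$ and $\gamma:\pi\to\Sigma$ as in Definition \ref{wss}. By Proposition \ref{base}, $\gamma(U)$ is a proper subgroup of $\gamma(B)$. Use the regular representation of $\Sigma$, and let $W=\Q(t)^{|\Sigma|}$ be the corresponding $\pi$-module in (\ref{zero}). The Mayer--Vietoris sequence of (\ref{hnn}) contains the exact segment
$$H_1(\pi;W)\to H_0(U;W)\to H_0(B;W).$$
Since $\epsilon$ vanishes on $B$, the groups $U$ and $B$ act on $W$ by permuting the basis $\Sigma$. The dimensions of the last two terms are thus the numbers of orbits, $[\Sigma:\gamma(U)]$ and $[\Sigma:\gamma(B)]$. The first is larger, so the right-hand map has a nonzero kernel. Hence $H_1(\pi;W)\ne0$, and $\D_{k,\gamma}=0$.

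\medskip

$(2)\implies(1)$. Suppose that $\gamma:\pi\to{\rm GL}(n,R)$ has finite image and $\D_{k,\gamma}=0$. The subgroup $N=\pi'\cap\ker\gamma$ is normal in $\pi$ and has finite index in $\pi'$. Let $A$ be its abelianization. It suffices to find a prime $p$ such that $A/pA$ is infinite. For an infinite vector space over $\Z/p$ has uncountably many subgroups of index $p$, and their preimages in $N$ have finite index in $\pi'$.

Since $N$ acts trivially on $F^n$, the five-term sequence gives an exact sequence
$$(A\otimes F)^n\to H_1(\pi';F^n)\to H_1(\pi'/N;F^n).$$
The middle term has infinite dimension by (\ref{zero}). The last has finite dimension because $\pi'/N$ is finite. Hence $A\otimes F$ has infinite dimension. If $F$ has characteristic $p>0$, then $A\otimes F=(A/pA)\otimes F$, and we are done.

Suppose that $F$ has characteristic $0$. Conjugation by $x$ makes $A$ a $\Z[t^{\pm1}]$-module. The group $N\rtimes\langle x\rangle$ has finite index in $\pi$, so it is generated by $x$ and finitely many elements of $N$; these elements generate the module $A$. Since $A\otimes F$ has infinite dimension, $A$ is not a torsion module. Thus there is a nonzero module homomorphism $A\to\Q(t)$. After clearing denominators and dividing by a power of $2$, we may assume that its image lies in $\Z[t^{\pm1}]$ but not in $2\Z[t^{\pm1}]$. Then $A/2A$ maps onto a nonzero ideal of $(\Z/2)[t^{\pm1}]$, and so it is infinite.
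\end{proof}

\begin{remark} The surface $S$ was arbitrary in the proof of $(1)\implies(3)$. Hence if one incompressible Seifert surface satisfies the condition of Definition \ref{wss}, then they all do. Together with Proposition \ref{base}, this recovers Proposition 3.2 of \cite{swBLMS}. \end{remark}

\begin{remark} The only property of $\pi$ that we used is the decomposition (\ref{hnn}) with finitely generated base. By \cite{bs}, any finitely presented group with an epimorphism $\epsilon$ onto $\Z$ has such a decomposition, with $\epsilon(B)=0$ and $\epsilon(x)=1$. The proof applies to it with $\ker\epsilon$ in place of $\pi'$.

Moreover, condition (1) was used only to choose $m$. So if $\ker\epsilon$ has infinitely many subgroups of some finite index, then it has uncountably many of some finite index. The second index may have to be larger than the first. Silver and Williams showed that the same index works for $m=2,3,4$, but not always for $m=5$ (Theorem 3.4 and Example 3.7 of \cite{swLift}). \end{remark}

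\end{document}
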